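\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sh}{\mathbf{1}_{\mathrm{short}}}
\newcommand{\lo}{\mathbf{1}_{\mathrm{long}}}

\begin{document}
\title{Harper's Numbering Problem for Exponents Larger than Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $r$-sum of a numbering $f$ of the vertices of the discrete cube $Q_n$ is the sum of $|f(x)-f(x')|^r$ over all edges $xx'$. Harper asked which numberings minimize it. The binary numbering is optimal for $r=1$ (Harper, 1964), for $r=2$ (Crimmins et al., 1969) and, as was shown recently, for $1<r<2$. The Hales numbering is optimal for $r=\infty$ (Harper, 1966).

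We solve the problem asymptotically in the entire remaining range. For every $2<r<\infty$, the minimal $r$-sum is
\[
\left(1+O_r(1/n)\right)\frac{(2/\pi)^{r/2}}{2\sqrt{r+1}}\cdot\frac{2^{(r+1)n}}{n^{r/2-1}}.
\]
The Hales numbering is optimal up to a factor $1+O_r(1/n)$, although for large $n$ it is not exactly optimal. Every nearly optimal numbering essentially lists the vertices by their distance from a fixed vertex. We also determine the asymptotics of the minimal $r$-sum for the Cartesian powers of any connected graph.
\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{numbering} of a graph $G$ with $N$ vertices is a bijection $f:V(G)\to\{0,\ldots,N-1\}$. The \emph{length} of an edge $xx'$ is $|f(x)-f(x')|$, and the \emph{$r$-sum} of $f$ is
\[
S_r(f)=\sum_{xx'\in E(G)}|f(x)-f(x')|^r .
\]
We write $S_r(G)$ for its minimum over all numberings. For $r=1$ this is the wirelength of $G$, and as $r\to\infty$, the quantity $S_r(G)^{1/r}$ tends to the bandwidth. General exponents were studied, e.g., in~\cite{JM,MD}.

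The case of the discrete cube $Q_n$, with vertex set $\{0,1\}^n$, comes from coding theory. A numbering of $Q_n$ assigns $n$-bit words to $2^n$ signal levels, and $S_r(f)$ is proportional to the mean $r$'th power of the error caused by one corrupted bit. Two numberings play a special role. The first is the \emph{binary numbering} $\mathrm{bin}(x)=\sum_i 2^{i-1}x_i$.

\begin{thm}[Harper~\cite{H64}; Crimmins, Horwitz, Palermo and Palermo~\cite{CHPP}]\label{thm:bin}
The binary numbering of $Q_n$ minimizes $S_1$ and $S_2$.
\end{thm}

The second is the \emph{Hales numbering} $h$, also known as the simplicial order. Identify the vertices with subsets of $[n]$. Then $X$ precedes $X'$ if $|X|<|X'|$, or if $|X|=|X'|$ and $\min(X\triangle X')\in X$.

\begin{thm}[Harper~\cite{H66}]\label{thm:bw}
The Hales numbering minimizes the largest length of an edge of $Q_n$. This length is $\sum_{j=0}^{n-1}\binom{j}{\lfloor j/2\rfloor}$.
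\end{thm}

\subsection{The intermediate exponents}

Harper asked what happens for the other values of $r$ (see~\cite{Coding}).

\begin{problem}[Harper]\label{prob}
For $1<r<\infty$, minimize $S_r$ over the numberings of $Q_n$.
\end{problem}

The range $1<r<2$ was recently settled in~\cite{Coding}: the binary numbering is the unique minimizer there, up to automorphisms of the cube. This is the work closest to ours.

For $2<r<\infty$, Theorem~\ref{thm:bin} and H\"older's inequality give a lower bound of order $2^{(r+1)n}n^{1-r/2}$, and Theorem~\ref{thm:bw} gives an upper bound of the same order. These bounds do not match. For large $n$, the ratio of $S_r(h)$ to the lower bound tends to $(6/\pi)^{r/2}/\sqrt{r+1}$, which exceeds $1.1$ and grows exponentially with $r$. To the best of our knowledge, the asymptotic value of $S_r(Q_n)$ was not known for any $r$ in this range.

\subsection{Our results}

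We show that the Hales numbering is asymptotically optimal as soon as $r>2$.

\begin{thm}\label{thm:main}
For every fixed $r>2$, both $S_r(Q_n)$ and $S_r(h)$ are equal to
\begin{equation}\label{eq:main}
\left(1+O_r(1/n)\right)\frac{(2/\pi)^{r/2}}{2\sqrt{r+1}}\cdot\frac{2^{(r+1)n}}{n^{r/2-1}} .
\end{equation}
If $r=r(n)$ is bounded and $(r-2)\log n\to\infty$, the same holds with $o(1)$ in place of $O_r(1/n)$.
\end{thm}

After taking $r$'th roots, no upper bound on $r$ is needed.

\begin{cor}\label{cor}
If $(r(n)-2)\log n\to\infty$, then $S_r(h)^{1/r}=(1+o(1))S_r(Q_n)^{1/r}$.
\end{cor}

Our second theorem describes the nearly optimal numberings. Here $\Phi$ is the standard normal distribution function, $\mathrm{dist}$ is the Hamming distance, and $x$ is a uniformly random vertex.

\begin{thm}\label{thm:structure}
Let $r>2$ and $\epsilon\ge0$. If $S_r(f)\le(1+\epsilon)S_r(Q_n)$, then there is a vertex $v$ such that
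\[
\E\left[\left(\frac{f(x)}{2^n}-\Phi\Big(\frac{2\,\mathrm{dist}(x,v)-n}{\sqrt n}\Big)\right)^2\right]
=O_r\left((\epsilon+1/n)^{1/(2r+4)}\right).
\]
\end{thm}

The leading term can be found for all Cartesian powers, including Hamming graphs, grids and tori. For a connected graph $G$ with $q\ge2$ vertices, let
\[
\Lambda_r(G)=\min\Big\{\frac1q\sum_{ab\in E(G)}|\psi(a)-\psi(b)|^r\ :\ \psi:V(G)\to\mathbb R,\ \Var(\psi)=1\Big\},
\]
where the variance is taken under the uniform measure. For example, $\Lambda_r(K_2)=2^{r-1}$.

\begin{thm}\label{thm:powers}
For every such $G$ and every $r>2$, as $n\to\infty$,
\[
S_r(G^n)=(1+o(1))\frac{\Lambda_r(G)}{(2\pi)^{r/2}\sqrt{r+1}}\cdot\frac{q^{(r+1)n}}{n^{r/2-1}} .
\]
\end{thm}

\noindent\textbf{Sharpness of the results.} Our solution of Problem~\ref{prob} is asymptotic: we do not identify the exact minimizers. The natural guess for them is false, since for every $r>2$ and all large $n$, the Hales numbering can be improved (Proposition~\ref{prop:notexact}). The scale $1/\log n$ in Theorem~\ref{thm:main} is also the correct one. If $r=2+\gamma/\log n$ with $0<\gamma<\log(12/\pi^2)$, then the binary numbering beats $h$ by a constant factor (Proposition~\ref{prop:window}).

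\medskip\noindent\textbf{Our techniques.} The model for the lower bound is Ehrhard's theorem~\cite{Ehrhard} that in Gauss space, among functions with a given distribution, monotone functions of one coordinate minimize the $L^r$ norm of the gradient. On the cube we replace it by a single application of Bobkov's inequality~\cite{Bobkov}. The test function is modelled on the equality cases of that inequality in Gauss space, which are compositions of $\Phi$ with affine functions (see~\cite{CK}). The difficulty is that discrete gradients do not obey the chain rule. This is a real obstruction, since at $r=2$ the binary numbering violates the Gaussian bound. We show that for $r>2$, the error in the chain rule is paid for by the slack in Young's inequality, up to a total of $O_r(1/n)$.

\medskip\noindent\textbf{Organization of the paper.} Section~\ref{sec:notation} sets up the notation and outlines the argument. Section~\ref{sec:lemmas} contains the estimates for an arbitrary numbering and for $h$. We deduce the results on the cube in Section~\ref{sec:proof} and treat Cartesian powers in Section~\ref{sec:powers}. Section~\ref{sec:sharp} gives the two sharpness examples, and Section~\ref{sec:open} lists open problems.

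\section{Notations and Proof Overview}\label{sec:notation}

\subsection{Notations}

Logarithms are natural. We fix $r_0>2$ and assume $2<r\le r_0$. Unless stated otherwise, the positive constants $C,c,C_i$ and the implied constants depend only on $r_0$. The values of $C$ and $c$ may change from line to line.

Let $\varphi=\Phi'$, and let $I=\varphi\circ\Phi^{-1}$ be the Gaussian isoperimetric function, with $I(0)=I(1)=0$. It is concave and symmetric about $1/2$, and it satisfies $I'=-\Phi^{-1}$ and $I''=-1/I$. For $0<s<1$ put
\[
s^*=\min(s,1-s),\qquad H(s)=I(s)/s^* .
\]
Concavity gives $H\ge 2I(1/2)>3/4$. Together with the standard bounds on Mills' ratio, this yields
\begin{equation}\label{eq:mills}
\max\{3/4,|\Phi^{-1}(s)|\}\le H(s)\le|\Phi^{-1}(s)|+1,
\quad\text{and hence}\quad I(s)\le Ce^{-H(s)^2/4}.
\end{equation}
We set
\[
\kappa_r=\int_0^1I(s)^r\,ds=\int_{\mathbb R}\varphi^{r+1}=\frac{(2\pi)^{-r/2}}{\sqrt{r+1}},
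\qquad K=(2\pi)^{(r-1)/2},\qquad\lambda=\sqrt{r+1}.
\]
Our test function is $\zeta(s)=\Phi(\sqrt r\,\Phi^{-1}(s))$. A direct computation gives
\begin{equation}\label{eq:zeta}
I(\zeta(s))=KI(s)^r,\qquad\zeta'(s)=\sqrt r\,KI(s)^{r-1},\qquad I(1/2)=K\lambda\kappa_r .
\end{equation}

Given a numbering $f$ of a graph with $N$ vertices, put $u=(f+\frac12)/N$. We write $\E$ for the average over vertices. By symmetry, and since $I^r$ has total variation less than $1$,
\begin{equation}\label{eq:grid}
\E[\zeta(u)]=1/2,\qquad|\E[I(u)^r]-\kappa_r|\le1/N .
\end{equation}

On the cube, where $N=2^n$, we write $\E_e$ for the average over edges. To an edge at whose endpoints $u$ takes the values $a<b$ we attach the quantities
\[
t=\frac{a+b}2,\qquad d=b-a,\qquad y=\frac{\sqrt n\,d}{2I(t)},\qquad
\rho=\frac d{t^*}=\frac{2yH(t)}{\sqrt n}.
\]
The edge is \emph{short} if $\rho\le1$, and \emph{long} otherwise. Finally, we define
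\begin{equation}\label{eq:R}
R(f)=\E_e[(\sqrt n\,d/2)^r]=\E_e[I(t)^ry^r],\quad\text{so that}\quad
S_r(f)=2^{r-1}N^{r+1}n^{1-r/2}R(f).
\end{equation}
The main term of~\eqref{eq:main} corresponds to $R(f)=\kappa_r$.

\subsection{Proof overview}

Under the Hales numbering, a typical edge is about as long as the levels of the cube that it joins. In our normalization this means $y\approx1$, which leads to $R(h)\approx\kappa_r$. For an arbitrary numbering, Bobkov's inequality together with an exact chain rule would give $\E_e[I(t)^ry^2]\gtrsim\kappa_r$. We pass from $y^2$ to $y^r$ by Young's inequality, in the form
\begin{equation}\label{eq:young}
\omega(y):=\frac2ry^r+1-\frac2r-y^2\ge0 .
\end{equation}
The error in the chain rule is treated according to the type of the edge.
\begin{itemize}
\item\textbf{Short edges.} The first order errors at the two endpoints cancel. What remains is $O_r(1/n)$ if $y$ is bounded, and is dominated by $\omega(y)$ otherwise.
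\item\textbf{Long edges with a very large $y$.} Their contribution to Bobkov's inequality is only a small fraction of their contribution to $R(f)$.
\item\textbf{The other long edges.} These lie so close to an end of the numbering that they are negligible.
\end{itemize}
Half of the term $\omega(y)$ is left over, and it yields Theorem~\ref{thm:structure}.

\section{The Central Lemmas}\label{sec:lemmas}

\subsection{A lower bound for an arbitrary numbering}

We use the following inequality, in which $x^i$ is the vertex $x$ with its $i$'th bit flipped.

\begin{thm}[Bobkov~\cite{Bobkov}]\label{thm:bobkov}
Every $g:\{0,1\}^n\to[0,1]$ satisfies
\[
I(\E g)\le\E\sqrt{I(g(x))^2+\frac14\sum_{i=1}^n\big(g(x)-g(x^i)\big)^2}.
\]
\end{thm}

The cancellation on short edges comes from the next lemma.

\begin{lem}\label{lem:short}
For a short edge, $|\xi|\le d/2$ and $|\beta|\le r_0$, we have
\[
\tfrac12\big(I(t+\xi)^\beta+I(t-\xi)^\beta\big)=I(t)^\beta\big(1+O(\rho^2)\big).
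\]
\end{lem}

\begin{proof}
Let $\ell=\log I$. Then $\ell'=-\Phi^{-1}/I$ and $\ell''=-(1+(\Phi^{-1})^2)/I^2$. By~\eqref{eq:mills}, $|\ell'(s)|\le1/s^*$ and $|\ell''(s)|\le3/(s^*)^2$. As the edge is short, $s^*\ge t^*/2$ for all $s\in[a,b]$. Hence $\ell(t\pm\xi)=\ell(t)\pm\xi\ell'(t)+O(\rho^2)$, where $|\xi\ell'(t)|\le\rho\le1$. Multiply by $\beta$, exponentiate, and average over the two signs.
\end{proof}

From now on $g=\zeta(u)$, and $\Delta g=\zeta(b)-\zeta(a)$ is the increment of $g$ along an edge. For a vertex $x$, let $L(x)=(\sum(\Delta g)^2)^{1/2}$, the sum being over the long edges at $x$.

\begin{lem}\label{lem:first}
There is a constant $C_0\ge1$ such that every numbering of $Q_n$ satisfies
\begin{multline*}
\frac2r\kappa_r+\E_e[\sh I(t)^r\omega(y)]\\
\le\frac2r\E_e[\sh I(t)^ry^r]+C_0\Big(\E_e[\sh I(t)^r(1+y^2)\rho^2]+\E L+\frac1N\Big).
\end{multline*}
\end{lem}

\begin{proof}
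Let $A(x)=I(g(x))=KI(u(x))^r>0$, and let $B(x)=\frac14\sum(\Delta g)^2$, summed over the short edges at $x$. By the AM-GM inequality,
\[
\sqrt{A^2+B}\le\frac12\Big(\lambda A+\frac{A^2+B}{\lambda A}\Big)=\frac{(r+2)A+B/A}{2\lambda}.
\]
Theorem~\ref{thm:bobkov}, \eqref{eq:zeta} and~\eqref{eq:grid} give $K\lambda\kappa_r\le\E\sqrt{A^2+B}+\frac12\E L$. We multiply by $2\lambda/K$ and use~\eqref{eq:grid} once more, to obtain
\begin{equation}\label{eq:a}
r\kappa_r\le\E\Big[\frac{B}{K^2I(u)^r}\Big]+C\,\E L+\frac CN .
\end{equation}
For a short edge, \eqref{eq:zeta} and Lemma~\ref{lem:short} give
\[
\Delta g=\sqrt r\,K\int_a^bI(s)^{r-1}ds=\sqrt r\,K\,d\,I(t)^{r-1}(1+O(\rho^2)).
\]
Grouping the contributions of the two endpoints of each edge, and using the lemma with $\beta=-r$, we get
\begin{align*}
\E\Big[\frac{B}{K^2I(u)^r}\Big]
&=\frac n4\,\E_e\Big[\sh\frac{(\Delta g)^2}{K^2}\cdot\frac{I(a)^{-r}+I(b)^{-r}}2\Big]\\
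&=r\,\E_e\big[\sh I(t)^ry^2(1+O(\rho^2))\big].
\end{align*}
Substitute this into~\eqref{eq:a}, divide by $r$, and write $y^2=\frac2ry^r+(1-\frac2r)-\omega(y)$ in the main term. The middle summand is bounded by Lemma~\ref{lem:short} with $\beta=r$ and~\eqref{eq:grid}:
\begin{align*}
\E_e[\sh I(t)^r]&\le\E_e\Big[\frac{I(a)^r+I(b)^r}2\Big]+C\,\E_e[\sh I(t)^r\rho^2]\\
&\le\kappa_r+\frac1N+C\,\E_e[\sh I(t)^r\rho^2].
\end{align*}
Rearranging gives the assertion.
\end{proof}

We now absorb the error terms. This is the step that fails at $r=2$.

\begin{lem}\label{lem:deficit}
Every numbering $f$ of $Q_n$ with $R(f)\le1$ satisfies
\[
R(f)\ge\kappa_r+\frac r4\,\E_e[I(t)^r\omega(y)]-\eta,\quad\text{where}\quad
\eta=\frac{C^{1/(r-2)}}n+C\exp\big(-c\,n^{(r-2)/(r-1)}\big).
\]
\end{lem}

\begin{proof}
Throughout the proof, $\eta$ denotes a quantity of the stated form, with varying constants. Since $r\le r_0$, it absorbs constant factors, as well as the term $C_0/N$.

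\medskip\noindent\emph{Short edges.} Let $y_0=C_1^{1/(r-2)}$, with $C_1$ large. For $y\ge y_0$ we have $\omega(y)\ge(2C_1/r-1)y^2\ge2C_0(1+y^2)$. For $y<y_0$ we have
\[
I(t)^r(1+y^2)\rho^2\le\frac{8y_0^4\,I(t)^rH(t)^2}n\le\frac{Cy_0^4}n,
\]
by~\eqref{eq:mills}. As $\rho\le1$ on short edges, it follows that
\begin{equation}\label{eq:b}
C_0\,\E_e[\sh I(t)^r(1+y^2)\rho^2]\le\tfrac12\E_e[\sh I(t)^r\omega(y)]+\eta .
\end{equation}

\noindent\emph{Long edges.} For any edge we have $d/2\le t^*$. Hence every $s\in[a,b]$ satisfies $s^*\le2t^*$, and so $I(s)\le2I(t)$ by concavity. Therefore
\begin{equation}\label{eq:c}
\Delta g\le C\,d\,I(t)^{r-1}=2C\,yI(t)^r/\sqrt n .
\end{equation}
Let $C_2\ge1$ be a large constant, and call a long edge \emph{exceptional} if $y^{r-1}<C_2\sqrt n$. By~\eqref{eq:c}, we can choose $C_2$ so that every other long edge satisfies
\[
C_0\,n\,\Delta g\le\tfrac1rI(t)^ry^r .
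\]
On an exceptional edge, $\rho>1$ implies
\[
H(t)>\frac{\sqrt n}{2y}\ge c\,n^{(r-2)/(2r-2)} .
\]
Thus $I(t)\le\eta$ by~\eqref{eq:mills}, and $\Delta g\le\eta d$ by~\eqref{eq:c}. In $L(x)$, bound the $\ell^2$ norm of the non-exceptional increments by their sum. The exceptional increments contribute to $\E L$ at most $\eta(n\E_e[d^2])^{1/2}\le2\eta R(f)^{1/r}\le2\eta$. Hence
\begin{equation}\label{eq:d}
C_0\,\E L\le\tfrac1r\E_e[\lo I(t)^ry^r]+\eta .
\end{equation}

Substituting~\eqref{eq:b} and~\eqref{eq:d} into Lemma~\ref{lem:first}, we obtain
\[
\frac2r(R(f)-\kappa_r)\ge\frac12\E_e[\sh I(t)^r\omega(y)]+\frac1r\E_e[\lo I(t)^ry^r]-\eta .
\]
If $y\ge1$ then $y^r/r\ge\omega(y)/2$. A long edge with $y<1$ is exceptional and has $\omega(y)\le1$, so it satisfies $I(t)^r\omega(y)\le\eta$. The lemma follows.
\end{proof}

\subsection{An upper bound for the Hales numbering}

\begin{lem}\label{lem:hales}
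$R(h)=\kappa_r+O(1/n)$.
\end{lem}

\begin{proof}
Write a random edge as $\{x,x^i\}$ with $x_i=0$, and let $k$ be the number of ones in $x$. Then $k\sim\mathrm{Bin}(n-1,1/2)$. Given $k$, the vertices $x$ and $x^i$ are uniformly distributed on their levels.

Put $W_j=2^{-n}\binom nj$. For a vertex $z$ on level $j$, define its relative position $\tau(z)\in(0,1)$ by $u(z)=\sum_{l<j}W_l+W_j\tau(z)$. The mean of $\tau$ on each level is $1/2$. With $d_k=(W_k+W_{k+1})/2$, we have
\begin{equation}\label{eq:e}
d=d_k+(W_{k+1}-W_k)\big(\tau(x)-\tfrac12\big)+W_{k+1}\big(\tau(x^i)-\tau(x)\big).
\end{equation}
In particular $\E_e[d\mid k]=d_k$. Since $0\le d\le2d_k$, Taylor's formula gives
\begin{equation}\label{eq:f}
\E_e[d^r\mid k]=d_k^r+O\big(d_k^{r-2}\Var(d\mid k)\big).
\end{equation}

We claim that for $n/4\le k\le3n/4$,
\begin{equation}\label{eq:g}
\E_e\big[\,|\tau(x^i)-\tau(x)|\ \big|\ k\big]=O(1/n).
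\end{equation}
Let $\{z,z^j\}$ be an independent random edge between the same two levels. Then $\tau(x)$ is the probability that $z$ precedes $x$, a tie counting as one half, and $\tau(x^i)$ is the corresponding probability for $z^j$ and $x^i$. Let $J$ be the first coordinate in which $x$ and $z$ differ, with $J=n$ if $x=z$. If $i,j>J$, the two comparisons have the same outcome. Thus the left side of~\eqref{eq:g} is at most $\Pr[\min(i,j)\le J]\le2\E[J]/(n-k)$. When the first $\lfloor n/8\rfloor$ bits of $z$ are exposed in turn, each agrees with the bit of $x$ with conditional probability at most $(3n/4)/(7n/8)=6/7$. Hence $\Pr[J>l]\le(6/7)^{\min(l,\lfloor n/8\rfloor)}$, so $\E[J]=O(1)$. This proves~\eqref{eq:g}.

As $W_{k+1}-W_k=2d_k(n-1-2k)/(n+1)$, it follows from~\eqref{eq:e} and~\eqref{eq:g} that for these $k$,
\[
\Var(d\mid k)\le Cd_k^2\Big(\frac{(n-1-2k)^2}{n^2}+\frac1n\Big).
\]
The other values of $k$ have exponentially small probability. Moreover, $d_k=O(n^{-1/2})$ and $\E_e[(n-1-2k)^2]=n-1$. Therefore~\eqref{eq:f} yields
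\[
R(h)=\E_e[(\sqrt n\,d_k/2)^r]+O(1/n).
\]
Let $Z=(2k-n+1)/\sqrt{n-1}$, a normalized sum of $n-1$ independent signs. Since $d_k=2^{-n-1}\binom{n+1}{k+1}$, the local limit theorem for the symmetric binomial distribution gives $\sqrt n\,d_k/2=\varphi(Z)+O(1/n)$, uniformly in $k$. The function $\varphi^r$ has a bounded fourth derivative, and a random sign has the same first three moments as a standard Gaussian. Replacing the signs by Gaussians one at a time, we get $\E_e[\varphi(Z)^r]=\int\varphi^{r+1}+O(1/n)$, as required.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\kappa_r<1$ and $\omega\ge0$, Lemma~\ref{lem:deficit} shows that $R(f)\ge\kappa_r-\eta$ for every numbering $f$. For fixed $r$ we have $\eta=O_r(1/n)$. If $r\le r_0$ and $(r-2)\log n\to\infty$, then $C^{1/(r-2)}=n^{o(1)}$ and $n^{(r-2)/(r-1)}\to\infty$, so $\eta=o(1)$. The theorem now follows from Lemma~\ref{lem:hales} and~\eqref{eq:R}.
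\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By passing to subsequences and using Theorem~\ref{thm:main}, we may assume $r\to\infty$. For any fixed $p>2$ and all large $n$, the $r$'th power mean of the edge lengths of any numbering is at least their $p$'th power mean. The latter is at least $(\kappa_p^{1/p}-o(1))2N/\sqrt n$, and $\kappa_p^{1/p}\to\varphi(0)$ as $p\to\infty$. On the other hand, by Theorem~\ref{thm:bw} and Stirling's formula, no edge is longer than $(\varphi(0)+o(1))2N/\sqrt n$ under $h$.
\end{proof}

For the structure theorem, we show that a truncation of $\Phi^{-1}(u)$ nearly attains equality in the Poincar\'e inequality, and hence is nearly linear. From here on, constants may depend on $r$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Put $\delta=\epsilon+1/n$ and $\alpha=\delta^{1/(r+2)}$. We may assume that $\delta$ is small in terms of $r$. Then $R(f)\le\kappa_r+C\delta\le1$ and $\alpha<1/8$. Also $\sqrt n\,\alpha^2\ge n^{1/2-2/(r+2)}\ge2$.

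The function $\omega$ vanishes only at $1$, has $\omega''(1)=2(r-2)>0$, and grows like $y^r$. Hence $\omega(y)\ge c(y-1)^2$. By Lemma~\ref{lem:deficit} and~\eqref{eq:mills}, the quantity $V=(y-1)^2I(t)^r/I(\alpha)^r$ satisfies
\[
\E_e[V]\le C\delta\alpha^{-r}=C\alpha^2 .
\]
Let $F=\Phi^{-1}(\min\{\max\{u,\alpha\},1-\alpha\})$. For an edge, let $Y=\sqrt n\,|\Delta F|/2$, where $\Delta F$ is the increment of $F$ along it. We claim that
\begin{equation}\label{eq:Y}
\E_e[(Y-1)^2]\le C\alpha .
\end{equation}
Since $(\Phi^{-1})'=1/I$, we always have $Y\le yI(t)/I(\alpha)$. There are three cases.
\begin{itemize}
\item Suppose $t^*\ge2\alpha$ and $d\le\alpha^2$. Then $[a,b]\subset[\alpha,1-\alpha]$, and $\log I$ varies by at most $d/\alpha\le\alpha$ on $[a,b]$. So $Y=y(1+O(\alpha))$ and $(Y-1)^2\le C(V+\alpha^2)$.
\item Suppose $t^*\ge2\alpha$ and $d>\alpha^2$. Then $y\ge\sqrt n\,d\ge2$, and hence $(Y-1)^2\le1+Y^2\le2y^2I(t)^2/I(\alpha)^2\le8V$.
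\item Suppose $t^*<2\alpha$. Then $b<4\alpha$ or $a>1-4\alpha$, so this case has probability $O(\alpha)$. If $t^*<\alpha/2$ then $Y=0$. Otherwise $I(\alpha)/2\le I(t)\le2I(\alpha)$, so $Y\le2y$. In both situations $(Y-1)^2\le C(1+V)$.
\end{itemize}
This proves~\eqref{eq:Y}.

By symmetry, $\E F=0$. Let $T=\Phi^{-1}(1-\alpha)$, so that $T^2\le2\log(1/\alpha)$. Comparing a Riemann sum with its integral, we see that $\E[F^2]$ is within $O(T^2/N)$ of the second moment of a standard Gaussian truncated at $\pm T$. Hence $\E[F^2]\ge1-CT^2\alpha\ge1-C\sqrt\alpha$.

Write $F=\sum_S\hat F(S)\prod_{i\in S}\chi_i$, where $\chi_i=2x_i-1$. Let $\partial_iF$ be half of the difference between the values of $F$ at $x_i=1$ and at $x_i=0$. On an edge in direction $i$ we have $Y=\sqrt n\,|\partial_iF|$. By Parseval's identity and~\eqref{eq:Y},
\[
\sum_S|S|\hat F(S)^2=\E_e[Y^2]\le1+C\sqrt\alpha .
\]
Consequently,
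\begin{equation}\label{eq:high}
\sum_i\E\big[(\partial_iF-\hat F(\{i\}))^2\big]=\sum_{|S|\ge2}|S|\hat F(S)^2
\le2\big(\E_e[Y^2]-\E[F^2]\big)\le C\sqrt\alpha .
\end{equation}
Inequality~\eqref{eq:Y} says that $\sum_i\E[(|\partial_iF|-n^{-1/2})^2]\le C\alpha$. Combined with~\eqref{eq:high}, it gives $\sum_i(|\hat F(\{i\})|-n^{-1/2})^2\le C\sqrt\alpha$.

Define $v_i=0$ if $\hat F(\{i\})\ge0$, and $v_i=1$ otherwise. We have $\sum_i(-1)^{v_i}\chi_i=2\,\mathrm{dist}(x,v)-n$, so the last estimate and~\eqref{eq:high} give
\[
\E\Big[\Big(F-\frac{2\,\mathrm{dist}(x,v)-n}{\sqrt n}\Big)^2\Big]\le C\sqrt\alpha .
\]
The theorem follows, because $\Phi$ is $1$-Lipschitz and $|f/N-\Phi(F)|\le\alpha+1/N$.
\end{proof}

\section{Cartesian Powers of a Graph}\label{sec:powers}

In this section $G$ and $r$ are fixed, constants may depend on both, and $N=q^n$. A \emph{line in direction $i$} is a copy of $G$ in $G^n$ obtained by fixing all coordinates but the $i$'th. For a function $g$ on $V(G)^n$, let $\sigma_i(g)(x)$ be the standard deviation of $g$ on the line through $x$ in direction $i$. We need a substitute for Theorem~\ref{thm:bobkov}. The induction in its proof is Bobkov's~\cite{Bobkov}, with an additional convex error term.

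\begin{lem}\label{lem:product}
For every $0<\epsilon<1/2$ there is $\theta>0$ such that for all $n$, every $g:V(G)^n\to[\epsilon,1-\epsilon]$ satisfies
\[
I(\E g)\le\E\sqrt{I(g)^2+(1+\epsilon)^2\sum_i\sigma_i(g)^2}+\frac1\theta\sum_i\E[(\sigma_i(g)-\theta)_+].
\]
\end{lem}

\begin{proof}
First let $n=1$, and write $\mu=\E g$ and $\sigma=\sigma_1(g)$. Then $|g-\mu|\le\sqrt q\,\sigma$. Since $I''=-1/I$, Taylor's formula gives
\[
\E\sqrt{I(g)^2+(1+\epsilon)^2\sigma^2}=I(\mu)+\frac{(1+\epsilon)^2-1}{2I(\mu)}\sigma^2+O_\epsilon(\sigma^3).
\]
Choose $\theta$ so that this is at least $I(\mu)$ whenever $\sigma\le2\theta$. If $\sigma>2\theta$, the last term of the asserted inequality exceeds $1$, and the inequality is trivial.

For $n>1$, let $\E'$ denote the average over the first $n-1$ coordinates. Apply the case $n=1$ to $\bar g=\E'g$. Bound $I(\bar g(x_n))$ by the induction hypothesis, and take the resulting error term out of the square root by the triangle inequality. Since the standard deviation is a seminorm, that of $\bar g$ is at most $\E'\sigma_n(g)$. The assertion follows by Jensen's inequality for the convex functions $(A,B)\mapsto\sqrt{A^2+B^2}$ and $B\mapsto(B-\theta)_+$.
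\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
We have to show that $S_r(G^n)=(\Lambda_r(G)\kappa_r+o(1))N^{r+1}n^{1-r/2}$. Note that $\Lambda_r(G)>0$, since $G$ is connected.

\medskip\noindent\emph{The upper bound.} We order the vertices by a sum of functions of single coordinates, as in the isoperimetric constructions of Alon, Boppana and Spencer~\cite{ABS}. A few coordinates are reserved for smoothing the distribution of this sum.

Let $\psi$ attain $\Lambda_r(G)$ and have mean $0$. Identify $V(G)$ with $\{0,\ldots,q-1\}$, put $m=\lceil\log n\rceil$, and define
\[
U(x)=m\sum_{j\le m}x_jq^{-j},\qquad T(x)=\sum_{i>m}\psi(x_i),\qquad Z=U+T.
\]
Let $f$ number the vertices in increasing order of $Z$, with ties broken arbitrarily. Then $|u(x)-u(x')|$ is at most the probability that $Z$ lies in the closed interval with endpoints $Z(x),Z(x')$.

The variable $U$ is independent of $T$ and uniform on a grid of spacing $mq^{-m}=o(1)$ in $[0,m)$. So for $l\ge0$,
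\[
\Pr\big[Z\in[s,s+l]\big]\le(l/m+q^{-m})\Pr\big[T\in[s-m,s+l]\big].
\]
Apply the Berry--Esseen theorem to $T$. Uniformly in $s$, the right side is $O(m/\sqrt n)$ for $l\le m$, and it is at most $(l\varphi(s/\sqrt n)+o(1))/\sqrt n$ for bounded $l$. Hence the first $m$ directions contribute $O(m^{r+1}n^{-r/2})$ to $S_r(f)/N^{r+1}$. Each other direction contributes at most
\[
n^{-r/2}\big(\Lambda_r(G)\,\E[\varphi(Z/\sqrt n)^r]+o(1)\big).
\]
By the central limit theorem, the last expectation tends to $\kappa_r$.

\medskip\noindent\emph{The lower bound.} Let $f$ be optimal, and put $\sigma_i=\sigma_i(u)$ and $\Gamma=(\sum_i\sigma_i^2)^{1/2}$. Applying the definition of $\Lambda_r(G)$ to each line, and then H\"older's inequality, we get
\begin{equation}\label{eq:lines}
\frac{S_r(f)}{N^{r+1}}\ge\Lambda_r(G)\sum_i\E[\sigma_i^r]\ge\Lambda_r(G)\,n^{1-r/2}\,\E[\Gamma^r].
\end{equation}
By the upper bound, it follows that $\sum_i\E[\sigma_i^r]=o(1)$ and $\E[\Gamma]=O(1)$.

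Fix $\epsilon$ and let $g=\epsilon+(1-2\epsilon)\zeta(u)$, so that $\E g=1/2$. By~\eqref{eq:zeta}, $\zeta'$ is continuous on $[0,1]$. Recall that a variance is half of the mean squared difference of two independent samples. Thus $\sigma_i(g)\le C\sigma_i$ always, and $\sigma_i(g)\le(\zeta'(u)+\epsilon)\sigma_i$ whenever $\sigma_i$ is small enough in terms of $\epsilon$. Therefore
\[
\sigma_i(g)\le(\zeta'(u)+\epsilon)\sigma_i+O_\epsilon(\sigma_i^r),\qquad(\sigma_i(g)-\theta)_+=O_\epsilon(\sigma_i^r).
\]
Lemma~\ref{lem:product} now gives, as $n\to\infty$,
\[
I(1/2)\le\E\sqrt{I(g)^2+(1+\epsilon)^2(\zeta'(u)+\epsilon)^2\Gamma^2}+o(1).
\]
Here $\epsilon$ is arbitrary, $|g-\zeta(u)|\le\epsilon$, the function $I$ is uniformly continuous, and $\E[\Gamma]$ is bounded. So the inequality holds also with $\epsilon=0$. Writing $y=\Gamma/I(u)$ and using~\eqref{eq:zeta}, we obtain
\[
\lambda\kappa_r\le\E\big[I(u)^r\sqrt{1+ry^2}\,\big]+o(1).
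\]
By AM-GM and~\eqref{eq:young}, $\sqrt{1+ry^2}\le(r+2+ry^2)/(2\lambda)\le(r+y^r)/\lambda$. With~\eqref{eq:grid}, this gives $(r+1)\kappa_r\le r\kappa_r+\E[\Gamma^r]+o(1)$. Hence $\E[\Gamma^r]\ge\kappa_r-o(1)$, and~\eqref{eq:lines} finishes the proof.
\end{proof}

\section{Sharpness Examples}\label{sec:sharp}

The first example concerns exponents close to $2$.

\begin{prop}\label{prop:window}
Let $\gamma>0$ be fixed and $r=2+\gamma/\log n$. Then $S_r(\mathrm{bin})/S_r(h)\to\pi e^{\gamma/2}/\sqrt{12}$. This limit is less than $1$ if $\gamma<\log(12/\pi^2)$.
\end{prop}

\begin{proof}
We have $S_r(\mathrm{bin})=2^{n-1}(2^{rn}-1)/(2^r-1)=(1/6+o(1))N^{r+1}$. Lemma~\ref{lem:hales} is uniform in $2<r\le r_0$, so by~\eqref{eq:R}, $S_r(h)=(e^{-\gamma/2}/(\pi\sqrt3)+o(1))N^{r+1}$.
\end{proof}

The second shows that Theorem~\ref{thm:bw} does not extend exactly to any fixed finite exponent $r>2$.

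\begin{prop}\label{prop:notexact}
For every $r>2$ and all sufficiently large $n$, we have $S_r(Q_n)<S_r(h)$.
\end{prop}

\begin{proof}
Put $l=\lceil\log n\rceil$, $k=3l$ and $m=4l$. Let $B=\{b_1<\cdots<b_m\}$ consist of the last $m$ elements of $[n]$. On each level, the subsets of $B$ form a final segment in the Hales order. The $k$-sets
\[
X=\{b_1\}\cup\{b_{l+2},\ldots,b_m\},\qquad X'=\{b_2,\ldots,b_{k+1}\}
\]
are non-adjacent and have consecutive labels, $h(X)=s$ and $h(X')=s+1$. Exchanging these labels changes the $r$-sum by
\[
D=\sum_{Y\sim X}\Theta(h(Y))-\sum_{Y\sim X'}\Theta(h(Y)),\qquad\Theta(z)=|s+1-z|^r-|s-z|^r .
\]
We show that $D<0$. Note that $\Theta'(z)=-r(r-1)\int_s^{s+1}|w-z|^{r-2}dw$. Put
\[
P=\binom n{k+1},\qquad M=\binom{m-1}k,\qquad\beta=r(r-1)P^{r-2}.
\]
Then $M\ge4^{l-1}$, so $n=o(M)$. Also $l4^m=o(P)$. The neighbours of $X$ and $X'$ fall into three groups.

\medskip\noindent\emph{Supersets inside $B$.} Each of $X,X'$ has $l$ such neighbours. Count positions from $0$ among the $(k+1)$-subsets of $B$; the first $M$ of these contain $b_1$. For $2\le i\le l+1$, the set $X\cup\{b_i\}$ is in position $M-1-\binom{m-i}k$, and
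\[
\sum_{i=2}^{l+1}\binom{m-i}k=\binom{m-1}{k+1}=\frac{l-1}{k+1}M\le\frac M3 .
\]
The neighbours of $X'$ in this group are in positions $0$ and $M,\ldots,M+l-2$. So the sum of the labels for $X$ exceeds the sum for $X'$ by at least $2M/3-2l^2\ge M/2$. All these labels are $s+P+O(2^m)$, and in this range $\Theta'=-\beta(1+O(2^m/P))$. Hence the group contributes to $D$ at most $-\beta M/2+O(\beta l4^m/P)$.

\medskip\noindent\emph{Other supersets.} For $i\notin B$, the sets $X\cup\{i\}$ and $X'\cup\{i\}$ have consecutive labels, at distance $O(P)$ from $s$. This group contributes $O(n\beta)$.

\medskip\noindent\emph{Subsets.} Each of $X,X'$ has $k$ such neighbours. All are $(k-1)$-subsets of $B$, so their labels lie in an interval of length $\binom m{k-1}\le12M$. This interval is at distance $O(\binom nk)=O(Pk/n)$ from $s$. Hence the group contributes $O(kM\beta(k/n)^{r-2})$.

\medskip
Altogether $D\le-(1/2-o(1))\beta M<0$.
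\end{proof}

\section{Open Problems}\label{sec:open}

\noindent\textbf{The second order term.} Is $S_r(h)=(1+o(1/n))S_r(Q_n)$ for every fixed $r>2$? By~\eqref{eq:f}, the order within the levels affects the term of relative size $1/n$. A positive answer would therefore single out the lexicographic tie-breaking rule, which Theorem~\ref{thm:structure} does not see.

\medskip\noindent\textbf{The critical window.} Determine the asymptotics of $S_r(Q_n)$ for $r=2+\gamma/\log n$. Natural candidates use a bounded number of coordinates as binary digits and the rest as in the Hales numbering. Is $h$ asymptotically optimal already when $\gamma$ is a large constant?

\medskip\noindent\textbf{Sharp stability.} We did not try to optimize the exponent $1/(2r+4)$ in Theorem~\ref{thm:structure}. What is its best value?

\end{document}
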